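\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}

\title[Equationally Noetherian versus residually finite]{Equationally Noetherian versus residually finite groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Valiunas showed that, for finitely generated groups, neither of the properties `equationally Noetherian' and `residually finite' implies the other. We give a short proof of his result at full strength. The deepest ingredient of the original argument is Deligne's theorem on the central extension of $Sp_{2n}(\Z)$; we prove it in a page, without the congruence subgroup property. We also replace a case analysis of cyclic subgroups of wreath products by one short lemma.

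Separately, we point out a gap in the proof that abelian-by-polycyclic groups are equationally Noetherian, and show that this assertion contradicts Schinzel's Hypothesis~H.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper gives an elementary proof that two finiteness properties of finitely generated groups, residual finiteness and equational Noetherianity, are independent.

We first recall the definitions, following \cite{gh,val}. A \emph{system of equations} over a group $G$ is a subset $S$ of $F_n * G$, where $F_n$ is free of finite rank $n$. Its \emph{solutions} are the tuples $\mathbf{g} \in G^n$ with $s(\mathbf{g}) = 1$ for all $s \in S$. If every system has the same solutions as one of its finite subsystems, then $G$ is \emph{strongly equationally Noetherian}. If this holds for all systems $S \subseteq F_n$, then $G$ is \emph{equationally Noetherian}. Both properties pass to subgroups. A group is \emph{residually finite}, \emph{cyclic subgroup separable} or \emph{conjugacy separable} if, respectively, its trivial subgroup, its cyclic subgroups or its conjugacy classes are closed in the profinite topology. We write $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$.

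\subsection{The main theorem}

Let $UT_r(\Z)$ be the group of upper unitriangular $r \times r$ integer matrices. Let $\Gamma_n$ be the preimage of $Sp_{2n}(\Z)$ in the universal cover of $Sp_{2n}(\R)$, and let $z$ generate the infinite cyclic kernel of the covering map.

\begin{thm}[M.~Valiunas {\cite[Proposition 1.6 and Theorem 1.8]{val}}] \label{t:main} ~
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{i:ut} Some finitely generated subgroup of $\prod_{r \geq 1} UT_r(\Z)$ is not equationally Noetherian. It is residually torsion-free nilpotent, and residually a finite $p$-group for every prime $p$.
\item \label{i:wr} Let $G \neq \{1\}$ be finitely generated abelian, and let $H$ be a finitely generated group containing an infinite locally finite subgroup. Then $G \wr H$ is not equationally Noetherian. If $H$ is both cyclic subgroup separable and conjugacy separable, then so is $G \wr H$.
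\item \label{i:lie} Every connected covering group of a connected Zariski closed subgroup of $GL_m(\R)$ is strongly equationally Noetherian.
\item \label{i:sp} For $n \geq 2$, the group $\Gamma_n$ is finitely presented and equationally Noetherian, but not residually finite.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{t:main} in Section~\ref{s:counter}. Most of its difficulty lies in the following result, whose consequence for residual finiteness is quoted without proof in \cite{val}.

\begin{thm}[P.~Deligne \cite{deligne}] \label{t:deligne}
If $n \geq 2$, then every homomorphism from $\Gamma_n$ to a finite group kills $z^2$.
\end{thm}

We prove Theorem~\ref{t:deligne} in Section~\ref{s:deligne}.

\subsection{Comparison with earlier proofs}

\begin{description}
\item[Deligne's theorem] Deligne's proof rests on the congruence subgroup property and on the theory of metaplectic extensions. L.~Funar and W.~Pitsch \cite{fp} recover the theorem from the Schur multipliers of congruence quotients. The most elementary earlier treatment we know, by E.~Freitag and A.~Hauffe-Waschb\"usch \cite{fh}, is phrased in terms of multiplier systems. It still uses the congruence subgroup property, as well as Mennicke symbols, Dirichlet's theorem and quadratic reciprocity.

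We use none of these. We write down two words of length four that differ by $z^{\pm2}$, but agree letter by letter in a given finite quotient. The only arithmetic needed is that $-1$ is a sum of two squares modulo an odd integer $a$, and that $SL_2(\Z) \to SL_2(\Z/a\Z)$ is onto. The shape of the words comes from the symbols of R.~K.~Dennis and M.~R.~Stein \cite{ds}, and the discrepancy between them is an instance of the Maslov index (see \cite{bl}). We have not seen them used in this way before.

\item[Wreath products] Cyclic subgroup separability is established in \cite[\S5]{val} by computing powers of elements in several cases, and conjugacy separability is quoted from V.~N.~Remeslennikov \cite{rem}. In Section~\ref{s:wreath} we deduce the former from a general lemma, with no such computations. We also prove the latter directly, from the classical description of conjugacy in wreath products \cite{matthews}.

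\item[Equations] The groups in Theorem~\ref{t:main}, the systems used for parts \ref{i:ut} and \ref{i:wr}, and the idea of counting real components in part \ref{i:lie} are all from \cite{val}. Here we only shorten the arguments. In part \ref{i:lie}, a single homomorphism replaces the reduction to equations of exponent sum zero and the selection of equations component by component.
\end{description}

Beyond textbook algebra and Lie theory, our proof of Theorem~\ref{t:main} quotes two classical facts, both also used in \cite{val}: a real algebraic set has finitely many path components \cite[\S\S2.4--2.5]{bcr}, and $Sp_{2n}(\Z)$ is finitely presented \cite[Corollary 2]{raghu}.

\subsection{Abelian-by-polycyclic groups}

The paper \cite{val} also has positive results, independent of Theorem~\ref{t:main}. We do not revisit those on families of groups or graphs of groups. Nor can we offer a proof of \cite[Theorem 1.3]{val}, which asserts that all abelian-by-polycyclic groups are equationally Noetherian. In Section~\ref{s:abpoly} we show that one step of the argument given there is false, and prove the following.

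\begin{prop} \label{p:H}
If Schinzel's Hypothesis~H holds, then some abelian-by-polycyclic group is not equationally Noetherian.
\end{prop}

This refutation is conditional, and it leaves the finitely generated case undecided. Section~\ref{s:abpoly} plays no part in the proof of Theorem~\ref{t:main}, which is unconditional.

\section{Deligne's theorem} \label{s:deligne}

In this section we prove Theorem~\ref{t:deligne}. We let $Sp_4(\R) \leq Sp_{2n}(\R)$ act on the first two symplectic planes, and write its elements in $2 \times 2$ blocks. For a real symmetric $2 \times 2$ matrix $A$, put
\[
X(A) = \begin{pmatrix} I & A \\ 0 & I \end{pmatrix} \qquad \text{and} \qquad Y(A) = \begin{pmatrix} I & 0 \\ A & I \end{pmatrix}.
\]
These are homomorphisms defined on a vector space, so they lift to continuous homomorphisms $x$ and $y$ into the universal cover of $Sp_{2n}(\R)$. If $A$ is integral, then $x(A),y(A) \in \Gamma_n$.

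Given a real number $a \neq 0$ and a negative definite symmetric $2 \times 2$ matrix $U$, we define
\begin{equation} \label{e:d}
d(a,U) = y(-B_aU^{-1}) \; x(aI) \; y(B_a) \; x(-aU^{-1}), \qquad \text{where } B_a = \frac{U-I}{a}.
\end{equation}
All four arguments are symmetric, being linear combinations of $I$, $U$ and $U^{-1}$.

\begin{lem} \label{l:sign}
If $a < 0$, then $d(1,U)\,d(a,U)^{-1} = z^{\pm 2}$.
\end{lem}

\begin{proof}
For every $a \neq 0$ we have
\[
X(aI)\,Y(B_a) = \begin{pmatrix} U & aI \\ B_a & I \end{pmatrix} = Y(B_aU^{-1}) \begin{pmatrix} U & 0 \\ 0 & U^{-1} \end{pmatrix} X(aU^{-1}),
\]
so $d(a,U)$ projects to $\mathrm{diag}(U,U^{-1})$, whatever the value of $a$. Hence $d(1,U)\,d(a,U)^{-1}$ lies in the discrete group $\langle z \rangle$. It depends continuously on the pair $(a,U)$, which for $a<0$ ranges over a convex set. It is therefore constant, and we may take $a = -1$ and $U = -I$.

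Now $d(\pm1,-I) = \big( y(\mp 2I)\,x(\pm I) \big)^2$. Performing the four shears gradually, rightmost first, represents these two elements by paths in the copy of $SL_2(\R)$ consisting of matrices with scalar blocks. Along these paths, the vector $(1,0) \in \R^2$ traces out the broken lines
\[
(1,0) \longrightarrow (1,\mp 2) \longrightarrow (-1,\mp 2) \longrightarrow (-1,0),
\]
which together form a rectangle around the origin. The orbit map $SL_2(\R) \to \R^2 \setminus \{0\}$ is a homotopy equivalence, so the two paths differ by one full rotation. In the maximal compact subgroup $\mathrm{U}(n)$ of $Sp_{2n}(\R)$, this rotation is the loop $\mathrm{diag}(e^{i\theta},e^{i\theta},1,\ldots,1)$. The determinant identifies $\pi_1(\mathrm{U}(n))$ with $\Z$, and it winds twice along this loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deligne}]
Let $\varphi: \Gamma_n \to Q$ be a homomorphism with $Q$ finite, and put $N = 2|Q|$. For integral $A$, the elements $\varphi(x(A))$ and $\varphi(y(A))$ depend only on $A$ modulo $N$. Put $a = 1-N$; this is a negative odd integer.

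There are integers $s,t$ with $s^2+t^2 \equiv -1 \pmod{a}$. Indeed, modulo an odd prime $p$ the expressions $s^2$ and $-1-t^2$ each take $(p+1)/2$ values, so they share one; now apply Hensel's lemma and the Chinese remainder theorem. The matrix $\left(\begin{smallmatrix} s & t \\ t & -s \end{smallmatrix}\right)$ has determinant $1$ modulo $a$, so it is congruent to some $g \in SL_2(\Z)$. Then $U = -g^{T}g \in SL_2(\Z)$ is symmetric and negative definite, and
\[
U \equiv -(s^2+t^2)I \equiv I \pmod{a}.
\]
Thus $U^{-1}$ and $B_a$ are integral. Modulo $N$ we have $a \equiv 1$ and $B_a \equiv aB_a = B_1$. So $\varphi$ takes the same values on the four factors of $d(a,U)$ in \eqref{e:d} as on those of $d(1,U)$. By Lemma~\ref{l:sign}, $\varphi(z^2) = 1$.
\end{proof}

\section{Separability in wreath products} \label{s:wreath}

In this section we prove the separability statements in Theorem~\ref{t:main}\ref{i:wr}. All closures are taken in the profinite topology.

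\begin{lem} \label{l:css}
Let $W$ be a residually finite group. Suppose that for each $g \in W$ of infinite order there is a homomorphism $\pi$ from $W$ to a cyclic subgroup separable group such that $\pi(g)$ has infinite order. Then $W$ is cyclic subgroup separable.
\end{lem}

\begin{proof}
Finite subgroups of $W$ are closed, so let $g$ and $\pi$ be as in the statement, and let $w$ lie in the closure of $\langle g \rangle$. Then $\pi(w) \in \langle \pi(g) \rangle$; multiplying $w$ by a power of $g$, we may assume that $\pi(w) = 1$. For each $k \geq 1$, the element $w$ lies in the closure of one of the cosets $g^i \langle g^k \rangle$ with $0 \leq i < k$. Applying $\pi$ gives $1 \in \pi(g)^i \langle \pi(g)^k \rangle$, so $i = 0$. Hence $w$ dies in every quotient of order $k$. As $k$ is arbitrary, $w = 1$.
\end{proof}

\begin{prop} \label{p:wreath}
Let $G$ be finitely generated abelian and let $H$ be cyclic subgroup separable. Then $W = G \wr H$ is cyclic subgroup separable. If $H$ is also conjugacy separable, then so is $W$.
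\end{prop}

\begin{proof}
Write $W = B \rtimes H$, where $B$ is the additive group of finitely supported functions $H \to G$ and $(hf)(x) = f(h^{-1}x)$. Given $k \geq 1$ and $N \unlhd H$ of finite index, summation over cosets of $N$ defines homomorphisms
\[
W \longrightarrow G \wr (H/N) \longrightarrow W_{k,N} = (G/kG) \wr (H/N).
\]
For $a \in H$, the subgroup $D_a = (1-a)B$ consists of the functions with sum zero over every coset $\langle a \rangle x$. We claim that
\begin{equation} \label{e:D}
\text{if $f \notin D_a$, then the image of $f$ in some $W_{k,N}$ is not in $D_{aN}$.}
\end{equation}
Indeed, if $f$ has sum $\sigma \neq 0$ over $\langle a \rangle x$, choose $k$ with $\sigma \notin kG$, and use separability of $\langle a \rangle$ to choose $N$ with $\langle a \rangle xN \cap \supp(f) \subseteq \langle a \rangle x$. Since $H$ is residually finite, the case $a = 1$ shows that $W$ is too.

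Let $g \in W$ have infinite order. Either its image in $H$ has infinite order, or some positive power $f$ of $g$ lies in $B$. In the second case, $g$ has infinite order in $G \wr (H/N)$ as soon as $\supp(f)$ injects into $H/N$. This group is finitely generated and virtually abelian, hence cyclic subgroup separable. Lemma~\ref{l:css} now gives the first assertion.

Suppose that $H$ is conjugacy separable, and take two non-conjugate elements of $W$. If their images in $H$ are not conjugate then we are done, so we may assume that they are $(f,a)$ and $(f',a)$. Two such elements are conjugate if and only if some $c \in H$ satisfies
\begin{equation} \label{e:conj}
ca = ac \qquad \text{and} \qquad cf - f' \in D_a.
\end{equation}
Moreover, if some $c$ satisfies \eqref{e:conj}, then so does an element of the finite set
\[
C = \{1\} \cup \supp(f')\,\supp(f)^{-1}.
\]
Indeed, if $f \in D_a$ then $f' \in D_a$, and the identity will do. Otherwise $f$ has non-zero sum over $\langle a \rangle x$ for some $x \in \supp(f)$. Then $f'$ has non-zero sum over $\langle a \rangle cx$, so $a^icx \in \supp(f')$ for some $i$, and $a^ic \in C$ satisfies \eqref{e:conj}.

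The same criterion holds in each $W_{k,N}$, where the corresponding finite set lies in the image of $C$. In our situation every $c \in C$ violates \eqref{e:conj}. By \eqref{e:D} and residual finiteness of $H$, each of these finitely many violations persists in some $W_{k,N}$, and so all of them persist in a common one. There the images of our two elements are not conjugate.
\end{proof}

\section{The counterexamples} \label{s:counter}

We now prove Theorem~\ref{t:main}. To show that a group is not equationally Noetherian, it suffices to find a sequence of words $s_j \in F_n$ such that every initial segment has a solution which does not solve the whole sequence.

\subsection{Residually finite groups that are not equationally Noetherian}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:ut}]
Let $r$ range over $4,8,16,\ldots$. Write $E_{i,j}$ for the $r \times r$ matrix units, with $E_{i,j} = 0$ if $j > r$. In $\prod_r UT_r(\Z)$, put
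\[
a_i = (I+E_{1,i})_r \quad (i \geq 2), \qquad b = \Big( I + \sum_{i<r} E_{i,i+1} \Big)_r, \qquad c = (I+E_{r-1,r})_r.
\]
In each coordinate $b^{-1}E_{1,i}b = E_{1,i}+E_{1,i+1}$, so $[a_i,b] = a_{i+1}$. Also, $[a_i,c] \neq 1$ exactly when $i+1$ is a power of $2$. Define words $w_0 = X$, $w_{j+1} = [w_j,Y]$ and $s_j = [w_j,Z]$. Then $s_j(a_{2^k},b,c) = [a_{2^k+j},c]$ is trivial for $j < 2^k-1$ but not for $j = 2^k-1$. Thus $\langle a_2,b,c \rangle$ is not equationally Noetherian. Its elements are separated by the maps to the torsion-free nilpotent groups $UT_r(\Z)$, and by those to the finite $p$-groups $UT_r(\Z/p^e\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:wr}]
Choose finite subgroups $K_0 \lneq K_1 \lneq \cdots$ of $H$, a finite generating tuple $\mathbf{t}$ of $H$, and words $w_j$ with $w_j(\mathbf{t}) \in K_{j+1} \setminus K_j$. Let $f_m: H \to G$ be a non-zero constant on $K_m$ and zero elsewhere. An element of $H$ commutes with $f_m$ if and only if it lies in $K_m$. Hence $(f_m,\mathbf{t})$ solves the equation $[X,w_j(\mathbf{Y})]$ if and only if $j < m$, and $G \wr H$ is not equationally Noetherian. The remaining assertion is Proposition~\ref{p:wreath}.
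\end{proof}

For instance, Proposition~\ref{p:wreath} shows that $H = C_2 \wr \Z$ satisfies all the hypotheses in part \ref{i:wr}.

\subsection{Equationally Noetherian groups that are not residually finite}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:lie}]
Let $H \to G$ be the covering homomorphism and $K$ its kernel. As a discrete normal subgroup of a connected group, $K$ is central. As a quotient of $\pi_1(G)$, it is finitely generated.

Let $S \subseteq F_n * H$. Projecting the coefficients to $G$ gives a system whose solution set $V \subseteq G^n$ is a real algebraic set, the coordinates being the entries of the matrices and of their inverses. By Hilbert's basis theorem, $V$ is already defined by a finite subset $S_0 \subseteq S$. Let $\widetilde{V} \subseteq H^n$ be the preimage of $V$, and choose points $\mathbf{h}_1,\ldots,\mathbf{h}_r \in \widetilde{V}$, one above each path component of $V$. Writing $e_j(s)$ for the exponent sum of the $j$-th variable in $s$, consider the homomorphism
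\[
\theta: \langle S \rangle \to \Z^n \times K^r, \qquad s \mapsto \big( e_1(s),\ldots,e_n(s),\, s(\mathbf{h}_1),\ldots,s(\mathbf{h}_r) \big).
\]
The target is finitely generated abelian, so we may enlarge the finite set $S_0$ until $\theta(\langle S_0 \rangle) = \theta(\langle S \rangle)$.

By path lifting, each $\mathbf{h} \in \widetilde{V}$ is joined within $\widetilde{V}$ to a point $(k_1,\ldots,k_n)\mathbf{h}_i$ with all $k_j \in K$. Every $s \in \langle S \rangle$ maps $\widetilde{V}$ continuously into the discrete central subgroup $K$, and so
\[
s(\mathbf{h}) = k_1^{e_1(s)} \cdots k_n^{e_n(s)}\, s(\mathbf{h}_i).
\]
This depends on $s$ only through $\theta(s)$. Hence each element of $S$ agrees on $\widetilde{V}$ with an element of $\langle S_0 \rangle$. All solutions of $S_0$ lie in $\widetilde{V}$, so they are solutions of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:sp}]
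Both $\langle z \rangle$ and $\Gamma_n/\langle z \rangle = Sp_{2n}(\Z)$ are finitely presented, and hence so is $\Gamma_n$. It is equationally Noetherian by part \ref{i:lie}, and it is not residually finite by Theorem~\ref{t:deligne}.
\end{proof}

\section{Abelian-by-polycyclic groups} \label{s:abpoly}

In this section we examine \cite[Theorem 1.3]{val} and prove Proposition~\ref{p:H}. Let $\lambda = (1+\sqrt5)/2$ and $\mathcal{O} = \Z[\lambda]$, and let $P = \mathcal{O} \rtimes \langle t \rangle$ be the polycyclic group in which $v^t = \lambda v$ for $v \in \mathcal{O}$.

\subsection{The gap}

The argument in \cite[\S3]{val} relies on the claim that all homomorphisms from $F_n$ to a given polycyclic group factor through a single polycyclic quotient of $F_n$. This fails for $P$ and $n = 2$. The homomorphism $\psi_k$ given by $X \mapsto t^k$ and $Y \mapsto 1 \in \mathcal{O}$ sends $Y^{X^i}$ to $\lambda^{ki} \in \mathcal{O}$, and no non-zero polynomial vanishes at all the numbers $\lambda^k$. So the elements $Y^{X^i}$, $i \geq 0$, generate a free abelian subgroup of infinite rank in $F_2 / \bigcap_k \ker \psi_k$, and this group is not polycyclic.

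\subsection{A conditional counterexample}

Hypothesis~H \cite{ss} is the following conjecture. Given finitely many irreducible non-constant integer polynomials with positive leading coefficients, such that no prime divides all values of their product, there are infinitely many positive integers at which they all take prime values.

\begin{lem} \label{l:primes}
Assume Hypothesis~H. For each $m \geq 1$ there are finite fields $K_1 \supset \cdots \supset K_m$ and primes $\ell_1,\ldots,\ell_m$ such that $\ell_j$ divides $|K_j^\times|$, $\ell_j \geq |K_j|^{9/14}$, $\ell_j \equiv 3 \pmod 5$ and $\ell_j \equiv 2^j-1 \pmod{2^{j+1}}$.
\end{lem}

\begin{proof}
Put $M = 15 \cdot 2^{m+1}$ and $d_j = 3^{m+1-j}$. The cyclotomic polynomial $\Phi_{d_j}$ has degree $2d_j/3$, and $\Phi_{d_j}(-1) = 1$. By Dirichlet's theorem there are distinct primes $c_j$ congruent to $1$, $2$ and $2^j-1$ modulo $3^m$, $5$ and $2^{j+1}$, respectively. Choose $p_0 \equiv -1 \pmod M$ such that, for each $j$, it has order $d_j$ modulo $c_j$ and $c_j^2 \nmid \Phi_{d_j}(p_0)$. Consider the integer polynomials
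\[
f_0(u) = p_0 + M(c_1 \cdots c_m)^2u, \qquad f_j(u) = \Phi_{d_j}(f_0(u))/c_j \quad (1 \leq j \leq m),
\]
which are irreducible over $\mathbb{Q}$. Their product is prime to each $c_j$ at $u = 0$. It is prime to any other prime $\pi$ whenever $f_0(u) \equiv -1 \pmod \pi$, and such $u$ exist. So there is an arbitrarily large $u$ for which $p = f_0(u)$ and all $\ell_j = f_j(u)$ are prime. Let $K_j$ have order $p^{d_j}$. The inequality holds for large $u$ because $2/3 > 9/14$, and the congruences hold because $c_j\ell_j \equiv 1 \pmod M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:H}]
Fix $m$, take $K_j$ and $\ell_j$ from Lemma~\ref{l:primes}, and let $\mu_j \leq K_j^\times$ be the subgroup of order $\ell_j$. We first observe that
\begin{equation} \label{e:sums}
\alpha_1\mu_j + \cdots + \alpha_7\mu_j = K_j \qquad \text{for all } \alpha_1,\ldots,\alpha_7 \in K_j^\times.
\end{equation}
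Indeed, put $q = |K_j|$. The sum of a non-trivial additive character over $\mu_j$ is an average of Gauss sums, so its modulus is at most $\sqrt{q}$. By orthogonality of characters, each element of $K_j$ then has more than $\ell_j^7/q - q^{7/2} \geq 0$ representations.

Since $\ell_j \equiv 3 \pmod 5$, the ring $\mathcal{O}/\ell_j\mathcal{O}$ is a field of order $\ell_j^2$, in which $\lambda^{\ell_j+1}$ equals the norm $-1$ of $\lambda$. Let $k$ be the odd integer $\prod_j \big( (\ell_j+1)/2^j \big)$, and put $\gamma_j = \lambda^{2^jk} - 1$. Then $\gamma_j \equiv -2 \pmod{\ell_j}$, and $\gamma_j \equiv 0 \pmod{\ell_i}$ for $i < j$.

Choose surjective homomorphisms $\chi_j: \mathcal{O} \to \mu_j$, and let $\chi = \chi_1 \cdots \chi_m: \mathcal{O} \to K_1^\times$. For $v \in \mathcal{O}$ we have
\[
\chi(\gamma_jv) = \chi_j(v)^{-2} \prod_{i>j} \chi_i(\gamma_jv).
\]
The product over $i>j$ lies in $K_j^\times$ and depends only on $v$ modulo $\ell_{j+1} \cdots \ell_m$. The first factor runs through $\mu_j$ as $v$ varies modulo $\ell_j$. By \eqref{e:sums}, we may therefore choose $v_1,\ldots,v_7 \in \mathcal{O}$, first modulo $\ell_m$, then modulo $\ell_{m-1}$, and so on, so that $\sigma_j = \sum_{r=1}^7 \chi(\gamma_jv_r)$ equals $1$ for $j = m$ and $0$ for $j < m$.

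Let the group $\mathcal{O}$ act on the additive group of $K_1$ through $\chi$, and let $A_m \supseteq K_1$ be the induced right $\Z P$-module. Consider the words
\[
s_j = \prod_{r=1}^7 Z^{[Y_r,X^{2^j}]} \qquad (j \geq 1),
\]
which do not depend on $m$. In $A_m \rtimes P$, substitute $X = t^k$, $Y_r = v_r$ and $Z = 1 \in K_1$. Then $[Y_r,X^{2^j}]$ becomes $\gamma_jv_r$, and $s_j$ becomes $\sigma_j$. So this tuple solves $s_1,\ldots,s_{m-1}$ but not $s_m$. It follows that $\big( \bigoplus_{m \geq 1} A_m \big) \rtimes P$ is not equationally Noetherian.
\end{proof}

\begin{thebibliography}{BCR98}

\bibitem[BCR98]{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BL08]{bl} J.~Barge and J.~Lannes, \emph{Suites de Sturm, indice de Maslov et p\'eriodicit\'e de Bott}, Progr. Math., vol.~267, Birkh\"auser, 2008.

\bibitem[Del78]{deligne} P.~Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris \textbf{287} (1978), 203--208.

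\bibitem[DS75]{ds} R.~K.~Dennis and M.~R.~Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. \textbf{18} (1975), 182--238.

\bibitem[FH20]{fh} E.~Freitag and A.~Hauffe-Waschb\"usch, \emph{Multiplier systems for Siegel modular groups}, arXiv:2009.06455.

\bibitem[FP22]{fp} L.~Funar and W.~Pitsch, \emph{Finite quotients of symplectic groups vs mapping class groups}, North-West. Eur. J. Math. (2022); arXiv:2004.04129.

\bibitem[GH19]{gh} D.~Groves and M.~Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1704.03491.

\bibitem[Mat66]{matthews} J.~Matthews, \emph{The conjugacy problem in wreath products and free metabelian groups}, Trans. Amer. Math. Soc. \textbf{121} (1966), 329--339.

\bibitem[Rag68]{raghu} M.~S.~Raghunathan, \emph{A note on quotients of real algebraic groups by arithmetic subgroups}, Invent. Math. \textbf{4} (1968), 318--335.

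\bibitem[Rem71]{rem} V.~N.~Remeslennikov, \emph{Finite approximability of groups with respect to conjugacy}, Sibirsk. Mat. Zh. \textbf{12} (1971), 1085--1099.

\bibitem[SS58]{ss} A.~Schinzel and W.~Sierpi\'nski, \emph{Sur certaines hypoth\`eses concernant les nombres premiers}, Acta Arith. \textbf{4} (1958), 185--208.

\bibitem[Val21]{val} M.~Valiunas, \emph{On equationally Noetherian and residually finite groups}, J. Algebra \textbf{587} (2021). Numbering refers to arXiv:2002.11683.

\end{thebibliography}

\end{document}
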